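\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\AL}{\mathcal A}
\newcommand{\pp}{\mathfrak p}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Rigidity for $\U(2,1)$ from one Hecke operator]{Bella\"iche's rigidity theorem for $\U(2,1)$ from a single Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $E$ be an imaginary quadratic field, $G=\U(2,1)$ the associated quasi-split unitary group over $\Q$, and $p$ any prime that splits in $E$.

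\bigskip

Bella\"iche proved in \cite[Theorem 1]{Be} that an automorphic representation of $G$ which is cohomological in degree $1$, once equipped with either of two of its three refinements at $p$, does not move in a $p$-adic family of such representations. This note gives a simpler proof of that theorem in its full generality (Theorem~\ref{rig}).

The proof follows one number, the slope $s$ of the Hecke operator attached to $\diag(p,1,p^{-1})$. If $m$ is the distance between the two extreme weights, then for every representation of degree $1$ and every refinement,
\[
s\le 1\qquad\text{or}\qquad m\le s+1 .
\]
So at a fixed level, and with the lowest weight fixed, each slope greater than $1$ occurs only finitely often. The two refinements in question have slope at least $3$, and the theorem follows.

\bigskip

The principle of setting a locally constant slope against a varying weight comes from \cite[\S3.2]{Be}, which contains the only earlier proof known to us. We also keep two of its inputs: Rogawski's classification, on which the statement of the theorem already rests, and the finiteness of the set of representations of given level and weight. The remaining steps are removed or replaced.
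\begin{itemize}
\item In \cite{Be} the slopes are read off from crystalline Galois representations by weak admissibility, and are carried along the family by a proposition that interpolates those representations. Here they come from evaluating a Hecke character on a principal ideal. The proof uses no Galois representation, pseudo-character or $p$-adic Hodge theory.
\item In \cite{Be} the analytic weight map, Zariski density and irreducibility are first combined to put the whole family over one of two lines in weight space. A symmetry then reduces to one line, over which the refinements have been listed. The inequality above holds on both lines and for all six orderings of the Satake parameters. We therefore need neither the reduction nor the list, and the family need not have a weight map at all.
\end{itemize}

Earlier examples of rigidity, for $\GL_3$, are due to Ash, Pollack and Stevens \cite{APS}. Clare-Hunt \cite{CH} has recently obtained analogues of Bella\"iche's results for Saito--Kurokawa representations of $\mathrm{GSp}_4$. Bounding the weight by the slope to keep critical points from accumulating is a familiar device; it appears for $\mathrm{GSp}_4$ in \cite[Corollary 5.2.4]{MTW}. We do not discuss the second theorem of \cite{Be}, in which the cohomological degree may vary and whose proof relies on the first.

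\section{Preliminaries}

\subsection{Groups and Hecke algebras}

Fix embeddings $E\subset\bar\Q\subset\C$ and $\bar\Q\subset\bar\Q_p$. They determine a prime $\pp$ of $E$ above $p$ and identifications $G(\C)=\GL_3(\C)$ and $G(\Q_p)=\GL_3(\Q_p)$. The valuation $v_p$ of $\bar\Q_p$ is normalized by $v_p(p)=1$.

Fix a compact open subgroup $K=\prod_l K_l$ of $G(\A_f)$ with $K_p=\GL_3(\Z_p)$, and let $I\subset K_p$ be the upper triangular Iwahori subgroup. The Atkin--Lehner algebra $\AL_p$ is generated by the double cosets
\[
[ItI],\qquad t=\diag(p^{a_0},p^{a_1},p^{a_2}),\quad a_0\ge a_1\ge a_2,
\]
and their inverses. Let $\HH$ be the tensor product of $\AL_p$ with the spherical Hecke algebras at the primes $l\ne p$ where $K_l$ is hyperspecial. The operator we shall use is
\[
u=[I\,\diag(p,1,p^{-1})\,I]\in\HH .
\]

\subsection{Weights and refinements}\label{conv}

From now on, $\pi$ denotes a discrete automorphic representation of $G$ with $\pi^K\ne0$ that is \emph{cohomological in degree $1$}. This means that $H^1(\mathfrak g,K_\infty;\pi_\infty\otimes V^\vee)\neq0$ for an irreducible algebraic representation $V$ of $\GL_3(\C)$. Write the highest weight of $V$ as
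\[
\lambda=(-k_0-1,\,-k_1,\,-k_2+1),
\]
so that $\pi_\infty$ has infinitesimal character $(-k_0,-k_1,-k_2)$. The integers $k_0<k_1<k_2$ are the \emph{weights} of $\pi$.

A \emph{refinement} $\RR$ of $\pi$ is a character of $\AL_p$ occurring in $\pi_p^I$. It has the form $[ItI]\mapsto p^{a_0-a_2}\prod_i\phi_i^{a_i}$ for an ordering $(\phi_0,\phi_1,\phi_2)$ of the Satake parameters of $\pi_p$; see \cite[\S6.4]{BCbook}. The pair $(\pi,\RR)$ defines a character $\psi_{\pi,\RR}:\HH\to\bar\Q_p$. Away from $p$ it gives the Hecke eigenvalues of $\pi$. At $p$ it is, with the usual $p$-adic normalization,
\[
\psi_{\pi,\RR}([ItI])=\lambda(t)\,\RR([ItI])=\prod_i (p^{-k_i}\phi_i)^{a_i}.
\]
The \emph{slope} of $(\pi,\RR)$ is the number
\begin{equation}\label{slope}
s(\pi,\RR)=v_p(\psi_{\pi,\RR}(u))=(k_2-k_0)+v_p(\phi_0)-v_p(\phi_2).
\end{equation}

Following \cite{Be}, we name refinements after the triple $(v_p(\phi_0),v_p(\phi_1),v_p(\phi_2))$:
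\[
\begin{array}{c|ccc}
 &\text{type (a)}&\text{type (b)}&\text{type (c)}\\ \hline
k_2-k_1=1&(k_0,k_2,k_1)&(k_2,k_0,k_1)&(k_2,k_1,k_0)\\
k_1-k_0=1&(k_1,k_0,k_2)&(k_1,k_2,k_0)&(k_2,k_1,k_0)
\end{array}
\]
The second row is dual to the first. For us this table is only a definition: we do not need to know that it contains every refinement.

\subsection{Hecke characters}

Let $\theta$ be a character of $\A_E^\times/E^\times$ which is algebraic, that is, $\theta_\infty(x)=x^{-k}\bar x^{-k'}$ with $k,k'\in\Z$. We call $k$ the \emph{weight} of $\theta$. For example, the id\`ele norm $|\cdot|$ has weight $-1$. If $\theta$ is unramified at $\pp$, we write $\theta(\pp)$ for its value on a uniformizer at $\pp$. The following computation is classical.

\begin{lemma}\label{val}
If $\theta$ has weight $k$ and is unramified at $\pp$, then $\theta(\pp)$ is algebraic and $v_p(\theta(\pp))=k$.
\end{lemma}

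\begin{proof}
Ray class groups are finite, so $\pp^h=(\alpha)$ for some $h\geq1$ and some $\alpha$ congruent to $1$ modulo the conductor of $\theta$. As $\theta$ is trivial on the principal id\`ele $\alpha$, we get $\theta(\pp)^h=\alpha^k\bar\alpha^{k'}$. Since $p$ splits, $v_p(\alpha)=h$ and $v_p(\bar\alpha)=0$.
\end{proof}

\subsection{Representations of cohomological degree $1$}

We quote two results.

\begin{fact}[Rogawski]\label{rog}
For each $\pi$ there are algebraic Hecke characters $\chi$ and $\eta$ of $E$, unramified at $\pp$, such that the weights of $\pi$ are, up to order, the weights of
\[
\chi,\qquad \chi|\cdot|,\qquad \eta,
\]
and the Satake parameters of $\pi_p$ are the values of these three characters at $\pp$.
\end{fact}

This records the components at $\infty$ and $p$ of the statement that $\pi$ lies in the $A$-packet of an automorphic character of $\U(2)\times\U(1)$. See \cite[Proposition 15.2.1 and Theorem 13.3.6]{Rbook} and \cite[\S4.4]{R} for that statement, and \cite[\S1]{Rmult} for the packets.

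\begin{fact}[Harish-Chandra]\label{hc}
The level $K$ being fixed, only finitely many $\pi$ have given weights.
\end{fact}

Indeed, the weights determine $V$ and the infinitesimal character, and $\pi_\infty$ contains one of the finitely many $K_\infty$-types of $\mathfrak g\otimes V$. Automorphic forms of given level, infinitesimal character and $K_\infty$-type span a finite-dimensional space \cite[1.7 and 4.3]{BJ}.

\section{Rigidity in degree $1$}

\subsection{Families}

\begin{definition}\label{fam}
A \emph{$p$-adic family of level $K$ and cohomological degree $1$} consists of a reduced separated rigid analytic space $X$ over $\Q_p$, a ring homomorphism $\psi:\HH\to\OO(X)$, and a Zariski-dense subset $Z\subset X(\bar\Q_p)$, with the following properties.
\begin{itemize}
\item[(i)] For $z\in Z$, the specialization $\psi_z$ equals $\psi_{\pi,\RR}$ for a pair $(\pi,\RR)$ as in \S\ref{conv} with $k_0=0$. We then say that $(\pi,\RR)$ \emph{belongs} to $X$.
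\item[(ii)] The characters $\psi_z$, $z\in Z$, are pairwise distinct.
\item[(iii)] $Z$ accumulates at each of its points: every $z\in Z$ has a basis of affinoid neighborhoods $\Omega$ such that $Z\cap\Omega$ is Zariski-dense in $\Omega$.
\end{itemize}
\end{definition}

A family in the sense of \cite[Definition 1]{Be} carries in addition an analytic map that interpolates $(k_1,k_2)$. Forgetting this map gives a family in our sense. Remark~\ref{dict} below compares the conventions.

\subsection{Rigidity}

\begin{theorem}[Bella\"iche]\label{rig}
Let $X$ be an irreducible $p$-adic family of level $K$ and cohomological degree $1$. If a pair $(\pi,\RR)$ of type \textup{(b)} or \textup{(c)} belongs to $X$, then $X$ is a point.
\end{theorem}

We deduce this from a statement in which no family appears.

\begin{prop}\label{fin}
For each $s>1$, there are only finitely many pairs $(\pi,\RR)$ with $k_0=0$ and slope $s$.
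\end{prop}

\begin{proof}
Put $m=k_2-k_0$. By Fact~\ref{rog}, two of the weights are consecutive integers, so the distances between the three weights are $1$, $m-1$ and $m$. By Fact~\ref{rog} and Lemma~\ref{val}, the $v_p(\phi_i)$ are the weights in some order. Hence \eqref{slope} gives
\[
s-m\in\{\pm1,\ \pm(m-1),\ \pm m\}.
\]
The values $-m$ and $-(m-1)$ are excluded because $s>1$, and the others are at least $-1$. Thus $m\le s+1$. This leaves finitely many triples of weights, hence finitely many $\pi$ by Fact~\ref{hc}, and each $\pi$ has at most six refinements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rig}]
Let $z_0\in Z$ correspond to $(\pi,\RR)$. In types (b) and (c) we have $v_p(\phi_0)>v_p(\phi_2)$, so the slope $s$ of $(\pi,\RR)$ satisfies $s>k_2-k_0\ge2$.

The analytic function $\psi(u)$ has valuation $s$ at $z_0$, hence on an affinoid neighborhood $\Omega$ of $z_0$. By (iii) we may take $Z\cap\Omega$ to be Zariski-dense in $\Omega$. By (i), (ii) and Proposition~\ref{fin}, the set $Z\cap\Omega$ is finite, so $\dim\Omega=0$. An irreducible rigid space is equidimensional \cite[\S2.2]{Co}. Therefore $X$ is irreducible of dimension $0$, that is, a point.
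\end{proof}

\begin{remark}\label{dict}
This remark serves only to identify our statement with that of \cite{Be}. There the $k_i$ and $\phi_i$ are introduced as the Hodge--Tate weights and crystalline Frobenius eigenvalues at $\pp$ of the Galois representation of $\pi$, which is the sum of the $p$-adic realizations of the three characters of Fact~\ref{rog}. Let uniformizers correspond to geometric Frobenius elements, and give the cyclotomic character Hodge--Tate weight $-1$. The realization of a character $\theta$ as in Lemma~\ref{val} then has Hodge--Tate weight $k$ and Frobenius eigenvalue $\theta(\pp)$, so these are the same numbers as ours. The hypothesis of distinct weights made in \cite{Be} holds for every cohomological $\pi$.

The factor $\lambda(t)$ in $\psi_{\pi,\RR}$ is not written in \cite[\S2.3]{Be}, but it is the normalization in force in \cite[Proposition 1]{Be}. The theorem also holds if this factor is omitted. In that case the $\phi_i$ themselves are interpolated by analytic functions, so their valuations, which are the weights, are constant near $z_0$. Fact~\ref{hc} then shows directly that $Z\cap\Omega$ is finite.
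\end{remark}

\begin{remark}
Proposition~\ref{fin} rules out more than analytic families. No sequence of distinct pairs $(\pi_n,\RR_n)$ of level $K$ with $k_0=0$ can have $u$-eigenvalues converging to that of a pair of type (b) or (c), since their slopes would eventually be constant and greater than $1$.
\end{remark}

\begin{remark}
By \eqref{slope}, types (a), (b) and (c) have slopes $1$, $m+1$ and $2m$ respectively. The condition $s>1$ thus leaves out exactly type (a), for which one-dimensional families are obtained by deforming the Hecke character, as indicated in \cite[\S3.2]{Be}.
\end{remark}

\end{document}
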